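\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\Ranexp}{\mathbb{R}_{\textnormal{an},\exp}}
\newcommand{\Rpow}{\mathbb{R}_{\textnormal{an}}^{\mathbb{R}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lfin}{\mathcal{L}_{\textnormal{fin}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

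\title{Integer points on $\Ranexp$-definable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:\R\to\R$ be definable in $\Ranexp$ and not eventually algebraic, and put $h=\log(N+|f(N)|)$. We show that only $O\big(h\log(2+N/h)\big)$ of the numbers $f(1),\ldots,f(N)$ are integers. In particular the graph of $f$ over the positive axis has $O((\log H)^2)$ integer points of height at most $H$, although no polylogarithmic bound holds for rational points in this structure. For one explicit class of functions, involving exponents that are superexponentially well approximated by rationals, we get the bound only for infinitely many $N$.

We also prove the classification of integer-valued functions conjectured by Wilkie, at every exponential rate of growth, for all functions $F(x,\log x,e^x)$ with $F$ definable in $\Rpow$. More generally, we prove it whenever the coefficients in Wilkie's expansion of $f$ continue, with minimal exponential type, to sectors of arbitrarily large opening.
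\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $f:\R\to\R$ be definable in $\Ranexp$. By a theorem of Wilkie \cite[Theorem 5.1]{Wilkie}, if $f(a)\in\Z$ for all large integers $a$ and $f(x)=O(C^x)$ with $C<2$, then $f$ is eventually a polynomial. Bhardwaj, McCulloch, Ramachandran and Woo \cite{BMRW} carry the classification up to $C=2^{1+10^{-5}}$. Jones and Qiu \cite{JQ} show that, under stronger growth restrictions, integrality on a set as thin as the primes is enough. Two questions lie behind these results. How often can a transcendental definable function take an integer value? And which functions of arbitrary exponential growth are integer-valued?

For the first question, set
$$Z_f(N):=\#\{a\in\Z:\ 1\le a\le N,\ f(a)\in\Z\},$$
and call $f$ \emph{algebraic} if some nonzero $P\in\R[X,Y]$ has $P(x,f(x))=0$ for all large $x$. Without the exponential function there is a strong answer, again due to Wilkie \cite{Wilkie0}.

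\begin{theorem}\label{W}
If $f$ is definable in $\R_{\textnormal{an}}$ and is not algebraic, then $Z_f(N)=O(\log\log N)$.
\end{theorem}

\noindent
For $\Ranexp$, the only general bound we know of is the one from the Pila--Wilkie theorem \cite{PW}, which allows $O_\epsilon(H^\epsilon)$ points of height at most $H$. For rational points this cannot be improved to a power of $\log H$, even on a compact analytic arc \cite{Pila}. We show that integer points behave much better.

Say that $f$ has a \emph{power expansion} with \emph{exponents} $s_1>s_2>\cdots$ if there are nonzero reals $c_j$ such that
$$f(x)-\sum_{j<n}c_jx^{s_j}\ \sim\ c_nx^{s_n}\qquad\text{for each index } n.$$
The list may be finite or empty, and then we require the last remainder to be $O(x^{-R})$ for every $R$. We call $f$ \emph{exceptional} if it has a power expansion in which some exponent is irrational and every irrational exponent $s$ satisfies
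$$\inf_{q\ge1}\|qs\|^{1/q}=0,$$
where $\|\cdot\|$ is the distance to the nearest integer. Such an $s$ is a Liouville number of an extreme kind. Note that every exceptional function is polynomially bounded.

\begin{theorem}\label{count}
Let $f:\R\to\R$ be definable in $\Ranexp$ and not algebraic, and put $h=h(N):=\log(N+|f(N)|)$. There is $c>0$ such that
\begin{equation}\label{bound}
Z_f(N)\ \le\ c\,h\log(2+N/h)
\end{equation}
for infinitely many $N$. If $f$ is not exceptional, then \eqref{bound} holds for all $N\ge2$.
\end{theorem}

\begin{corollary}\label{cor}
Let $f:\R\to\R$ be definable in $\Ranexp$.
\begin{enumerate}
\item[$\rm(i)$] If $f$ is neither algebraic nor exceptional, then its graph has $O((\log H)^2)$ integer points in $[1,H]\times[-H,H]$.
\item[$\rm(ii)$] If $f$ is polynomially bounded and $f(2^j3^k5^l)\in\Z$ for all $j,k,l\in\N$, then $f$ is algebraic.
\item[$\rm(iii)$] If $f(p)\in\Z$ for all large primes $p$ and $\log^+|f(x)|=o\big(x/(\log x\log\log x)\big)$, then $f$ is eventually a polynomial.
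\end{enumerate}
\end{corollary}

\noindent
The functions $2^{x^{1/k}}$ show that \eqref{bound} is sharp apart from the logarithmic factor. For $f(x)=x^s$, item (ii) is a classical case of the six exponentials theorem. Replacing $O$ by $o$ in (i), for these functions alone, would show that $2^s,3^s\in\Z$ forces $s\in\Z$; this is an open problem of Alaoglu and Erd\H os \cite{AE}. Item (iii) is proved in \cite[Theorem 1.2]{JQ} under the condition $\log^+|f(x)|=O(x/(\log x)^{4+\epsilon})$.

To prove Theorem~\ref{count} we place the integer points on an algebraic curve by the determinant method of Bombieri and Pila \cite{BP}, using binomial polynomials as in \cite{JQ}. The difficulty is the zero estimate, because $f$ may involve arbitrary convergent power series and need not satisfy a differential equation. We obtain it from monodromy at infinity. When one coordinate winds $k$ times around $\infty$, the other takes values that we show to be well separated as $k$ varies. A polynomial cannot be very small at all these points of a single fibre, and so it has few zeros on the curve. Interpolation along fibres was used for entire functions by Coman and Poletsky \cite{CP}. The analytic continuations that we need come from the work of Kaiser and Speissegger \cite{KS}.

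\smallskip
\noindent
We turn to the second question. Wilkie conjectures in \cite{Wilkie} that an integer-valued definable function of at most exponential growth is an exponential polynomial; see also \cite[\S3]{BMRW}. He shows \cite[Corollary 4.8, Lemma 5.3]{Wilkie} that each definable function of such growth can be written as
\begin{equation}\label{expansion}
f(x)\ =\ \sum_{j=1}^J g_j(x)e^{s_jx}+O(e^{-\delta x}),\qquad s_j\in\R,\quad \delta>0,
\end{equation}
with definable $g_j$ of minimal exponential type in a right half-plane. We ask for larger domains. Let $\cO$ be the ring of definable germs $g$ at $+\infty$ which, for every $\theta>0$, continue holomorphically to a sector
$$S_\theta(R):=\{z:\ |z|>R,\ |\arg z|<\theta\}$$
on the Riemann surface of the logarithm, with $\log^+|g(z)|=o(|z|)$ there. Let $\cK$ be its fraction field. We call a definable $f$ \emph{wide} if it satisfies \eqref{expansion} with all $g_j\in\cK$. For example, $\cK$ contains all rational expressions in real powers of $x$, in $\log x$, $e^{\sqrt x}$ and $e^{x/\log x}$, and in convergent power series in $1/x$ and $1/\log x$.

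\begin{theorem}\label{class}
Let $f:\R\to\R$ be definable in $\Ranexp$ and wide, and suppose $f(a)\in\Z$ for all large integers $a$. Then there are totally positive algebraic integers $\alpha_1,\ldots,\alpha_n$ and polynomials $P_j\in\Q(\alpha_j)[X]$ such that
$$f(x)=P_1(x)\alpha_1^x+\cdots+P_n(x)\alpha_n^x$$
for all large $x$. If in addition $f(a+p)\equiv f(a)\bmod p$ for all large $a$ and all large primes $p$, then $f$ is eventually a polynomial.
\end{theorem}

\noindent
There is no restriction on the rate of growth, and no arithmetic assumption on the $s_j$ or $g_j$. The last assertion covers the $k$-concordant functions of \cite{BMRW} with $k\ge1$, when they are wide. Let $\Rpow$ be the expansion of $\R_{\textnormal{an}}$ by all real power functions.

\begin{corollary}\label{pow}
For every $F:\R^3\to\R$ definable in $\Rpow$, the function $F(x,\log x,e^x)$ is wide. So if it takes integer values at all large integers, it is eventually an exponential polynomial as in Theorem~\ref{class}.
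\end{corollary}

\noindent
The proof of Theorem~\ref{class} uses Siegel's lemma to build a linear recurrence with polynomial coefficients, an idea we take from Perelli and Zannier \cite{PZ}. They propagate the recurrence by congruences. We propagate it by an analytic estimate, Lemma~\ref{extra}, in which the opening of the sector compensates for the growth of $f$. We make no claim about the conjecture for functions that are not wide; see the end of \S\ref{EXP}.

\smallskip
\noindent
Theorem~\ref{count} belongs to the search for polylogarithmic forms of the Pila--Wilkie theorem. For $\R_{\exp}$ such bounds hold even for rational points, with an exponent depending on the set. See Jones and Thomas \cite{JT} for curves, a case applied to integer-valued functions in \cite{JTW}, and Binyamini, Novikov and Zak \cite{BNZ} for all dimensions. These proofs rest on Pfaffian zero estimates. For $\Ranexp$, Binyamini, Carmon and Novikov \cite{BCN}, extending \cite{CPW}, place the rational points on few hypersurfaces of polylogarithmic degree, which does not by itself bound their number. On a compact analytic arc, Surroca \cite{Surroca} obtains $O((\log H)^2)$ rational points along a sequence of heights. Corollary~\ref{cor}(i) has no analogue for surfaces; see Remark~\ref{surface}.

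\subsection*{Notations and conventions}
From now on \emph{definable} means definable in $\Ranexp$ with parameters. The letters $a,j,k,l,n,q,\mu,\nu$ denote elements of $\N=\{0,1,\ldots\}$, the variables $x,t$ are real, and $i^2=-1$. Germs are taken at $+\infty$, and a relation between germs is understood to hold for all large arguments. A germ is \emph{small} if it tends to $0$. We use one symbol for a germ and its holomorphic continuation. Implied constants never depend on the large parameters $T$, $N$, $X$.

\section{Technical preliminaries}\label{tech}

\noindent
We collect here the classical tools, and the description of definable germs, needed in \S\ref{COUNT} and \S\ref{EXP}. For $z\in\C$ and real $d\ge\max(\nu,1)$ we have
\begin{equation}\label{binom}
\left|\binom z\nu\right|\ \le\ \frac{(|z|+d)^\nu}{\nu!}\ \le\ e^d(1+|z|/d)^d.
\end{equation}
The following form of Jensen's inequality is obtained by mapping $\Omega$ to a disc and dividing by a Blaschke product.

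\begin{fact}\label{jensen}
Let $\Omega\subset\C$ be a bounded simply connected domain and $\Omega'\subset\Omega$ a compact set. There is $c$ such that a bounded holomorphic function $\Phi$ on $\Omega$, not identically zero on $\Omega'$, has at most $c\log\big(\sup_\Omega|\Phi|/\max_{\Omega'}|\Phi|\big)$ zeros in $\Omega'$. The same $c$ serves for all dilates $(T\Omega,T\Omega')$.
\end{fact}

\noindent
The next three statements are due to Wigert (see \cite{Bieberbach}), to P\'olya \cite{Polya}, and to P\'olya and Cantor \cite{Cantor}, respectively.

\begin{fact}\label{classical}
\leavevmode
\begin{enumerate}
\item[$\rm(i)$] If $G$ is entire and $\log^+|G(z)|=o(|z|)$, then $\sum_aG(a)z^a$ continues holomorphically to $\C\setminus\{1\}$.
\item[$\rm(ii)$] A convergent series in $\Z[[z]]$ is rational if it continues to a single-valued holomorphic function on the complement of a finite set in a disc $|z|<R$ with $R>1$.
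\item[$\rm(iii)$] If $u(a)$ is a sequence of integers, $Q\in\Z[X]$ is nonzero, and $\sum_aQ(a)u(a)z^a$ is rational, then $\sum_au(a)z^a$ is rational.
\end{enumerate}
\end{fact}

\subsection*{O-minimality}
Let $\cF$ be the Hardy field of definable germs; see \cite{DMM}. Its elements are eventually analytic and monotone, and two of them are equal if they agree at infinitely many positive integers. For a multiplicative group $\Gamma$ of positive germs, let $\R\{\Gamma\}$ be the set of germs
\begin{equation}\label{rep}
m_0\,U(m_1,\ldots,m_k),
\end{equation}
where $m_0,\ldots,m_k\in\Gamma$, the germs $m_1,\ldots,m_k$ are small, and $U$ is a real power series converging near $0$. We use the following results of Kaiser and Speissegger \cite[\S2 and Corollary 1.2]{KS}.

\begin{fact}\label{KS}
There are a multiplicative group $\cL\subset\cF$ of positive germs, called \emph{monomials}, and a differential subfield $\cF_0$ of $\cF$ containing $\R(x)$, with the following properties.
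\begin{enumerate}
\item[$\rm(i)$] $\cL$ contains $e^x$, $x$ and $\log x$ and is closed under real powers. Each monomial other than $1$ tends to $0$ or to $\infty$, and $\cF=\R\{\cL\}$.
\item[$\rm(ii)$] Let $\Lfin$ be the group of monomials $m$ for which $\log m$ is polynomially bounded. Then $\log m\in\cF_0$ for all $m\in\Lfin$, and $\cF_0\subset\R\{\Lfin\}$.
\item[$\rm(iii)$] For every $\theta>0$, each bounded germ in $\cF_0$ has a bounded holomorphic continuation to some $S_\theta(R)$.
\end{enumerate}
\end{fact}

\noindent
In the language of \cite{KS}, $\cL$ is the group of principal monomials and $\cF_0$ consists of the germs of exponential height at most $0$. Item (ii) holds because exponential height and level agree for monomials and for their logarithms. Item (iii) is the case $\eta=0$ of the Continuation Corollary, applied to the germ minus its limit.

\begin{lemma}\label{field}
Let $\Gamma$ be a subgroup of $\cL$. Each nonzero element of $\R\{\Gamma\}$ has a representation \eqref{rep} with $U(0)\ne0$. Hence $\R\{\Gamma\}$ is a field, and it is closed under substituting small elements into convergent power series.
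\end{lemma}

\begin{proof}
This is the argument of \cite[\S2]{KS}. Factoring out the larger of the two initial monomials shows that $\R\{\Gamma\}$ is closed under sums, so it is a ring. In \eqref{rep}, the multi-indices $\mathbf r$ that give the same monomial $m^{\mathbf r}=m_1^{r_1}\cdots m_k^{r_k}$ form an antichain in $\N^k$, hence a finite set. Merge the corresponding terms of $U$ into one of largest total degree. This preserves convergence, and now different terms give different monomials. If $\mathbf r_1,\ldots,\mathbf r_n$ are the minimal elements of the support of $U$, then $U=\sum_jX^{\mathbf r_j}U_j$ with $U_j(0)\neq0$. Factoring out the largest $m^{\mathbf r_j}$ gives the representation. The other assertions follow, as a small element has small $m_0$.
\end{proof}

\noindent
Put $\cS:=\R\{\Lfin\}$. This field supplies our holomorphic approximations. Compared with \cite{Wilkie}, the domains are narrower but the errors are much smaller.

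\begin{lemma}\label{sector}
\leavevmode
\begin{enumerate}
\item[$\rm(i)$] If $g\in\cS$ is nonzero, then $g'\in\cS$ and $\log|g|\in\cS$.
\item[$\rm(ii)$] Each $g\in\cS$ continues holomorphically to some $S_\theta(R)$. If $g$ has a finite limit on the real axis, it has that limit uniformly in some $S_\theta(R)$.
\item[$\rm(iii)$] Let $p\in\cS$, with $p$ and $1/p$ polynomially bounded. Then $\rho=\lim xp'/p$ is finite, and as $x\to+\infty$,
$$p(xe^w)/p(x)\ \to\ e^{\rho w}$$
locally uniformly in some strip $|\im w|<\theta$. If $p\in\cF_0$, this holds locally uniformly in $\C$.
\item[$\rm(iv)$] If $\psi\in\cF$ has at most exponential growth, then $|\psi-g|\le\exp(-x^6)$ for some $g\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemma~\ref{field} and Fact~\ref{KS}(ii), since $m'=m\cdot(\log m)'$.

Consider (iii) for $p\in\cF_0$. The limit $\rho$ is finite by l'H\^opital's rule. Fact~\ref{KS}(iii), applied to $p/x^n$ for large $n$ and to $xp'/p$, continues both germs boundedly to sectors of any opening. By Vitali's theorem, the value of $zp'(z)/p(z)$ at $z=xe^w$ tends to $\rho$, locally uniformly in $w$. Integrating in $w$ gives the assertion.

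Apply this to $p=\log m$ with $m\in\Lfin\setminus\{1\}$. We find that $m$ continues to sectors of any opening, and that a small $m$ tends to $0$ uniformly in $S_\theta(R)$ as soon as $\rho\theta<\pi/2$. Now (ii) follows from Lemma~\ref{field}, applied to $g$ and to $g-\lim g$. The general case of (iii) follows by applying (ii) to $xp'/p$ and integrating.

For (iv), write $\psi\ne0$ as in \eqref{rep} with $U(0)\ne0$. A small monomial outside $\Lfin$ is less than $\exp(-x^n)$ for every $n$. If $m_0\notin\Lfin$, then $m_0$ is small and we take $g=0$. Otherwise we obtain $g$ by replacing each $m_j\notin\Lfin$ by $0$.
\end{proof}

\section{Counting integer values of functions definable in $\Ranexp$}\label{COUNT}

\noindent
We shall parametrize the graph of $f$, or its reflection in the diagonal, as $(e^t,\psi(t))$. Our first step reduces counting to a separation property of an approximation $g$ of $\psi$. Given $0<\theta<1$ and $A\ge2$, set
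$$\Omega_A:=\{z\in\C:\ 1/2<|z|<2A,\ |\arg z|<\theta\}.$$

\begin{proposition}\label{local}
Let $\psi\in\cF$, and let $g\in\cS$ be holomorphic on $S_\theta(R)$ with $|\psi(t)-g(t)|\le\exp(-t^6)$. Let $L=L(T)$ satisfy $1\le L\le T$ for large $T$, and suppose that for each fixed $A\ge2$,
\begin{equation}\label{growth}
|g(z)|\le Te^{O(L)}\qquad\text{for } z\in T\Omega_A.
\end{equation}
Then there are $\eta,C,A_0>0$ with the following property. Fix $A\ge A_0$ and $c>0$. Suppose $T$ is large and there is a set $E\subset[AT,AT+1]$ of measure at least $e^{-cT}$ such that
\begin{equation}\label{sep}
|g(t+2\pi ik)-g(t+2\pi il)|\ \ge\ e^{-cL}\,\frac{(k-l)^2}{T}\qquad(t\in E,\ \ 0\le k<l\le CT).
\end{equation}
Then there are $O(TL)$ values $t\in[T,(1+\eta)T]$ with $e^t\in\Z$ and $\psi(t)\in\Z$.
\end{proposition}

\begin{proof}
Fix $\eta$ so that the disc $|z-1|\le3\eta$ lies in $\Omega_2$, and let $\Sigma$ be the set of values to be counted. For $C\ge2$ put $d_1=\lfloor CL\rfloor$, $d_2=\lfloor CT\rfloor$ and $M=d_1d_2\ge C^2TL/4$. Consider the $M$ functions
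$$\phi_{\mu\nu}(z):=e^{\mu z}\binom{g(z)}{\nu},\qquad \mu<d_1,\quad\nu<d_2.$$
As $d_2\ge T$, it follows from \eqref{binom} and \eqref{growth} that
\begin{equation}\label{upper}
|\phi_{\mu\nu}(z)|\le\exp(c_ACTL)\qquad\text{on } T\Omega_A,
\end{equation}
with $c_A$ independent of $C$. The same estimates and Cauchy's inequality show that for $t\in[T,2T]$, replacing $g(t)$ by $\psi(t)$ changes $\phi_{\mu\nu}(t)$ by at most $\exp(-T^5)$. We fix $C=\max(2,16c_2)$.

\smallskip\noindent
\emph{Step 1: the auxiliary polynomial.} Let $t_1,\ldots,t_M\in\Sigma$. The function
$$\zeta\ \mapsto\ \det\big(\phi_{\mu\nu}(T+\zeta(t_j-T))\big)_{(\mu,\nu),\,j}$$
is holomorphic for $|\zeta|\le3$. Expanding each $\phi_{\mu\nu}$ in its Taylor series at $T$ shows that it vanishes to order at least $M(M-1)/2$ at $\zeta=0$. By the Schwarz lemma, its modulus at $\zeta=1$ is at most
$$3^{-M(M-1)/2}\,M!\,\exp(c_2CTLM)\ \le\ 3^{-M(M-1)/2}\,M!\,e^{M^2/4},$$
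which tends to $0$. Replacing $g$ by $\psi$ changes this value by at most $\exp(-T^5+O(T^4))$ and turns it into an integer. That integer is therefore $0$. Hence there is a real polynomial
$$P(X,Y)=\sum_{\mu<d_1}\sum_{\nu<d_2}p_{\mu\nu}X^\mu\binom Y\nu,\qquad\max|p_{\mu\nu}|=1,$$
with $P(e^t,\psi(t))=0$ for all $t\in\Sigma$. (This is also true if $\#\Sigma<M$.) Put $\Phi(z):=P(e^z,g(z))$. Then
\begin{equation}\label{Phi}
|\Phi|\le e^{O(TL)}\ \text{ on } T\Omega_A,\qquad|\Phi|\le M\exp(-T^5)\ \text{ on }\Sigma.
\end{equation}

\smallskip\noindent
\emph{Step 2: a lower bound.} Let $\Omega':=\{z:\ 1\le|z|\le3A/2,\ |\arg z|\le\theta/2\}$. Choose $A_0$ so that for $A\ge A_0$ the points $t+2\pi ik$ with $t\in[AT,AT+1]$ and $k\le CT$ lie in $T\Omega'$. We claim that
\begin{equation}\label{lower}
\Lambda:=\max_{T\Omega'}|\Phi|\ \ge\ e^{-O(TL)}.
\end{equation}
Fix $t\in E$ and put $y_k=g(t+2\pi ik)$ for $k<d_2$. By the periodicity of $e^z$,
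$$|P(e^t,y_k)|=|\Phi(t+2\pi ik)|\le\Lambda.$$
For an integer $0\le y<d_2$ we have $|y-y_l|\le Te^{O(L)}$. So Lagrange interpolation at the $y_k$, together with \eqref{sep}, gives
$$|P(e^t,y)|\ \le\ \Lambda\sum_{k<d_2}\ \prod_{l<d_2,\ l\ne k}\frac{T^2e^{O(L)}}{(k-l)^2}\ \le\ \Lambda e^{O(TL)}.$$
Here we used $k!\,(d_2-1-k)!\ge2^{-d_2}(d_2-1)!\ge T^{d_2-1}e^{-O(T)}$.

The polynomial $P_\nu(X):=\sum_\mu p_{\mu\nu}X^\mu$ is the $\nu$-th finite difference of $P(X,Y)$ at $Y=0$. Thus $|P_\nu(e^t)|\le\Lambda e^{O(TL)}$ for all $t\in E$. Choose $d_1$ points of $E$ at mutual distances at least $e^{-cT}/(2d_1)$. Their exponentials are at most $e^{O(T)}$ and are at least $e^{-O(T)}$ apart. Lagrange interpolation in $X$ now bounds every $|p_{\mu\nu}|$ by $\Lambda e^{O(TL)+O(Td_1)}$. One of these numbers is $1$ and $d_1=O(L)$, so \eqref{lower} follows.

\smallskip\noindent
\emph{Step 3: counting.} Take any $n\le T^3$ points of $\Sigma$. They are logarithms of distinct integers below $e^{2T}$, so they are at least $e^{-2T}$ apart. Let $Q$ be the polynomial of degree less than $n$ that agrees with $\Phi$ at these points. By \eqref{Phi} and Lagrange's formula, $|Q|\le\exp(-T^5+O(T^4))$ on $T\Omega_A$. Hence $\Phi-Q$ obeys the upper bound $e^{O(TL)}$ on $T\Omega_A$ and the lower bound \eqref{lower}, and it has $n$ zeros in $T\Omega'$. Fact~\ref{jensen} gives $n=O(TL)$. In particular $n=\lfloor T^3\rfloor$ is impossible, so we may take $n=\#\Sigma$.
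\end{proof}

\noindent
The main source of separation is that a slowly varying factor changes its modulus monotonically along vertical lines.

\begin{lemma}\label{slow}
Let $\lambda\in\cS$ satisfy $|\lambda(t)|\to\infty$ and $\lambda(t)=o(t)$. Then $|\lambda''(t)|\ge t^{-3}$, and if $\lambda\ge\log t$ then $|\lambda''(t)|\ge\frac12t^{-2}$. Moreover, there is $\beta>0$ such that for all large $t$ and $0\le y<y'\le\beta t$,
$$|\re\lambda(t+iy')-\re\lambda(t+iy)|\ \ge\ \tfrac14|\lambda''(t)|\,(y'-y)^2.$$
\end{lemma}

\begin{proof}
Both $\lambda'$ and $\lambda''$ are small. If $|\lambda''|\le t^{-3}$, then two integrations show that $\lambda$ is bounded. If $|\lambda''|\le\frac12t^{-2}$, they show that $|\lambda|\le\frac12\log t+O(1)$. This proves the lower bounds, since any two definable germs are comparable.

Lemma~\ref{sector}(iii) now applies to $\lambda''$. It gives $\beta$ with $\re\lambda''(t+iy)/\lambda''(t)\ge1/2$ for $0\le y\le\beta t$. The function $u(y)=\re\lambda(t+iy)$ thus satisfies $-u''(y)/\lambda''(t)\ge1/2$, and $u'(0)=0$ because $\lambda'(t)$ is real. Integrating twice gives $|u(y')-u(y)|\ge\frac14|\lambda''(t)|(y'^2-y^2)$.
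\end{proof}

\noindent
The term that produces the separation may be hidden behind larger pure exponentials. We remove these with a differential operator.

\begin{lemma}\label{operator}
In the setting of Proposition~\ref{local}, let $L=T$ and $A\ge A_0$. Let $\cD$ be a fixed linear differential operator with constant coefficients. If $T$ is large and
\begin{equation}\label{sepD}
|\cD g(AT+2\pi ik)-\cD g(AT+2\pi il)|\ \ge\ e^{-O(T)}\qquad(0\le k<l\le CT),
\end{equation}
then there is a set $E$ as required in Proposition~\ref{local}, with $c$ independent of $T$.
\end{lemma}

\begin{proof}
Let $J$ be the order of $\cD$, fix $k<l$, and put $G(z)=g(z+2\pi ik)-g(z+2\pi il)$. By \eqref{growth} and \eqref{sepD} there is $b>0$, independent of $T,k,l$, such that $|G|\le e^{bT}$ on $|z-AT|\le1$ and some Taylor coefficient of $G$ at $AT$, of order at most $J$, has modulus at least $e^{-bT}$. Put $r=e^{-3bT}$. For $0\le u\le1$,
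$$G(AT+ru)=\Pi(u)+O(e^{-2bT}r^J),$$
where $\Pi$ is a polynomial of degree at most $J$ with a coefficient of modulus at least $e^{-bT}r^J$. By the Remez inequality, $|\Pi(u)|\gg T^{-3J}e^{-bT}r^J$ outside a subset of $[0,1]$ of measure $T^{-3}$. This dominates the error term. There are $O(T^2)$ pairs $(k,l)$, so on a subset of $[AT,AT+r]$ of measure at least $r/2$ all the differences $G$ have modulus at least $e^{-O(T)}$. This gives \eqref{sep}, as $(k-l)^2/T=O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
We distinguish four cases. In the first three we choose a germ $\psi$, take $g\in\cS$ from Lemma~\ref{sector}(iv), and take $\theta$ sufficiently small. We shall use the inequality
\begin{equation}\label{mod}
|e^u-e^v|\ \ge\ \min(|e^u|,|e^v|)\cdot|\re u-\re v|\qquad(u,v\in\C).
\end{equation}

\smallskip\noindent
\emph{Case 1: $f$ is not polynomially bounded.} We may assume $f>0$. If $\log f(x)\gg x$, then \eqref{bound} is trivial, so suppose $\log f(x)=o(x)$. Put $\psi(t)=f^{-1}(e^t)$. Then $\psi(t)/t\to\infty$ and $\log\psi(t)=o(t)$. Set
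$$\lambda=\log g,\qquad L(T)=\log(g(T)/T).$$
Lemma~\ref{sector}(iii), applied to $\lambda-\log t$, shows that
$$Te^{-O(L)}\le|g(z)|\le Te^{O(L)}\qquad\text{on } T\Omega_A$$
for each $A$. In particular \eqref{growth} holds. Take $A\ge A_0$ with $\beta A\ge2\pi C$, where $\beta$ comes from Lemma~\ref{slow}. As $\lambda\ge\log t$, that lemma and \eqref{mod} give \eqref{sep} with $E=[AT,AT+1]$ for all large $T$.

Each large $a\le N$ with $f(a)\in\Z$ yields a different value $t=\log f(a)\le T_0:=\log f(N)$ with $e^t,\psi(t)\in\Z$. Since $L(T)$ is eventually increasing, summing Proposition~\ref{local} over a geometric progression of values of $T$ gives $Z_f(N)=O(T_0L(T_0))$. Finally $T_0\sim h$ and $L(T_0)=\log(N/h)+o(1)$, so \eqref{bound} holds.

\smallskip\noindent
From now on $f$ is polynomially bounded, and \eqref{bound} amounts to $Z_f(N)=O((\log N)^2)$. In Cases 2 and 3 we put $\psi(t)=f(e^t)$ and $L=T$. There $\log|g(t)|/t$ has a finite limit, so \eqref{growth} follows from Lemma~\ref{sector}(i),(ii). If \eqref{sepD} holds for all large $T$, then Lemma~\ref{operator} and Proposition~\ref{local}, summed as before, give the required bound.

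\smallskip\noindent
\emph{Case 2: $f$ has no power expansion.} Subtract leading terms $c_jx^{s_j}$ from $f$ for as long as this is possible. The process stops after some $J\ge0$ steps, at a remainder which is not asymptotic to any $cx^s$ and whose modulus exceeds some power of $x$. Consequently
\begin{equation}\label{form}
g(t)-\sum_{j\le J}c_je^{s_jt}=\pm e^{st+\lambda(t)},\qquad s\in\R,\quad\lambda\in\cS,\quad|\lambda|\to\infty,\quad\lambda=o(t).
\end{equation}
Let $\cD=\prod_{j\le J}(d/dt-s_j)$. The $j$-th factor multiplies a germ of the form \eqref{form} by $s-s_j+\lambda'$. If $s\ne s_j$, this multiplier has a finite nonzero limit. Equality $s=s_j$ can occur only when $j=J$ and $\lambda\to-\infty$, and then $t^{-2}\le|\lambda'|\le1$. In both situations the form is preserved. So $\cD g=\pm e^{st+\tilde\lambda}$, where $\tilde\lambda$ satisfies the hypotheses of Lemma~\ref{slow}. By Lemma~\ref{sector}(ii), $\tilde\lambda(z)=o(|z|)$ in a sector. For large $A$, Lemma~\ref{slow} and \eqref{mod} therefore give \eqref{sepD}.

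\smallskip\noindent
\emph{Case 3: $f$ has a power expansion with an irrational exponent $s=s_{J+1}$.} There is $\delta>0$ such that
$$g(t)-\sum_{j\le J+1}c_je^{s_jt}=O(e^{(s-\delta)t}).$$
By Lemma~\ref{sector}(ii) and Cauchy's inequality, the left side and each of its derivatives are $O(e^{(s-\delta)\re z})$ in a sector. With $\cD=\prod_{j\le J}(d/dt-s_j)$ we get there
$$\cD g(z)=be^{sz}\big(1+O(e^{-\delta\re z})\big),\qquad b\ne0.$$
Fix $\kappa>0$, and take $A$ large, with $\delta A>\kappa$. Since $|e^{2\pi iks}-e^{2\pi ils}|\ge4\|(k-l)s\|$, we obtain \eqref{sepD} for every large $T$ such that
\begin{equation}\label{dio}
\|ks\|\ge e^{-\kappa T}\qquad\text{for } 1\le k\le CT.
\end{equation}
If $f$ is not exceptional, we can choose $s$ with $\inf_q\|qs\|^{1/q}>0$. Then \eqref{dio} holds for all $T$ with a suitable $\kappa$, and we are done.

If $f$ is exceptional, let $q$ be a large denominator of a continued fraction convergent of $s$. Then $\|ks\|\ge1/(2q)$ for $1\le k<q$, so \eqref{dio} holds with $\kappa=1$ whenever $\log2q\le T<q/C$. Counting the integers $a\le2q$ trivially, we find for $N=\lfloor e^{q/C}\rfloor$ that
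$$Z_f(N)\le2q+O(q^2)=O((\log N)^2),$$
with a constant independent of $q$. This gives infinitely many $N$ satisfying \eqref{bound}.

\smallskip\noindent
\emph{Case 4: $f$ has a power expansion with only rational exponents.} Choose a finitely generated group $\Gamma\subset\cL$ with $f\in\R\{\Gamma\}$. By Lemma~\ref{field} and induction on $j$, each $x^{s_j}$ lies in $\Gamma$ and each remainder lies in $\R\{\Gamma\}$. So the $s_j$ have a common denominator $q$, and $f$ has an asymptotic expansion in integer powers of $x^{-1/q}$.

We can now argue as for Theorem~\ref{W}. Let $|f|\le x^b$ with $b\in\N$, and consider the $M=d^2$ germs $x^\mu f^\nu$ with $\mu,\nu<d$. After an invertible linear change with constant coefficients, they can be listed so that the $j$-th is $O(x^{(1+b)d-j/q})$, for $0\le j<M$. Their determinant at any $M$ points of $[X,X^2]$ is therefore
$$O\big(X^{2(1+b)dM-M(M-1)/(2q)}\big).$$
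Fix $d$ so that the exponent is negative. For large $X$, all integer points of the graph over $[X,X^2]$ then lie on one algebraic curve of degree less than $2d$. Over a fixed half-line on which $f$ is analytic, the graph meets each such curve in a finite set, as $f$ is not algebraic. By o-minimality the size of this set is bounded uniformly. Hence $Z_f(N)=O(\log\log N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), apply \eqref{bound} with $N$ the largest abscissa of a point to be counted, so that $h\le\log2H$. In (ii) we have $Z_f(N)\gg(\log N)^3$ for all large $N$, while the right side of \eqref{bound} is $O((\log N)^2)$. In (iii) we have $Z_f(N)\gg N/\log N$ for all large $N$, while the right side is $o(N/\log N)$. So $f$ is algebraic in both cases. An algebraic function that is integral at all large primes is a polynomial; see the end of the proof of \cite[Theorem 1.2]{JQ}.
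\end{proof}

\begin{remark}\label{surface}
Integer points on definable surfaces satisfy no polylogarithmic bound. Following the construction in \cite{Pila}, let
$$\phi(u)=\sum_{\nu\ge1}2^{-b_\nu}\prod_{j=0}^{2^{k_\nu}}(u-j2^{-k_\nu}),$$
where the integers $k_1<b_1<k_2<b_2<\cdots$ increase rapidly. Then $\phi$ is entire and is not a polynomial. At the points $u=j2^{-k_\nu}$ of $[0,1]$ only the first $\nu-1$ terms contribute, so $\phi(u)\in2^{-n_\nu k_\nu}\Z$ with $n_\nu\ge1$ depending only on those terms. The surface
$$\{(zu,\ z\phi(u),\ z,\ z^{\log_23}):\ 0\le u\le1,\ z\ge1\}$$
contains no semialgebraic arc, since $z$, and then $u$, would be constant on it. Yet it has more than $2^{k_\nu}$ integer points of height $O(3^{n_\nu k_\nu})$.
\end{remark}

\section{Integer-valued functions of exponential growth}\label{EXP}

\noindent
The ring $\cO$ contains the polynomials and is closed under $g(x)\mapsto g(x+1)$. We first show that its nonzero elements are rarely exponentially small.

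\begin{lemma}\label{minimal}
Let $b\in\cO$ be nonzero. Then $\log|b(x)|=o(x)$ on the real axis. For each fixed $\rho>0$, the function $w\mapsto b(Ne^w)$ has $o(N)$ zeros in the disc $|w|\le\rho$, and the integral of $\big|\log|b(Ne^w)|\big|$ over this disc is $o(N)$.
\end{lemma}

\begin{proof}
For large real $N$ put $v_N(w)=\log|b(Ne^w)|$. On each fixed disc, $v_N$ is subharmonic and $v_N\le o(N)$. The germ $\log|b(x)|/x$ has a limit in $[-\infty,0]$. Suppose it is negative. Then $v_N\le-cN$ on $[-1,1]$ for some $c>0$, and the two-constants theorem in $\{|w|<2\}\setminus[-1,1]$ gives $v_N\le-c'N$ on the segment from $-i\pi/2$ to $i\pi/2$, with $c'>0$. So $|b(z)|\le e^{-c'|z|}$ on a right half-plane. This is impossible, because a nonzero bounded holomorphic function on a half-plane has a convergent logarithmic integral on vertical lines.

Thus $v_N(0)=o(N)$. The other two assertions follow from Fact~\ref{jensen} and the sub-mean value inequality.
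\end{proof}

\noindent
The next lemma is the heart of the proof. On a large disc in the variable $\log x$, the coefficients are very close to polynomials of low degree, and this prevents cancellation between different exponentials.

\begin{lemma}\label{extra}
Let $s_1,\ldots,s_J$ be distinct reals and let $\delta>0$. There is $\rho$ such that the following holds for all large integers $N$. Suppose the functions $w\mapsto\Phi_j(Ne^w)$ are holomorphic and bounded by $e^N$ for $|w|\le\rho$, and that $\Phi(x)=\sum_j\Phi_j(x)e^{s_jx}$ satisfies
$$|\Phi(a)|\le e^{-3\delta a}\qquad\text{for } N/2\le a<N.$$
Then $|\Phi(N)|\le e^{-\delta N}$.
\end{lemma}

\begin{proof}
Put $\sigma=\max|s_j|$, and let $\gamma>0$ be a lower bound for the distances between the $s_j$. Choose $0<\beta<1/2$ with $(\sigma+3\delta)\beta\le\delta$, and put $\ell=\beta/(3J^2)$. Choose $0<\eta<\ell/4$ so small that $d=\lfloor\eta N\rfloor$ satisfies
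\begin{equation}\label{eta}
(8e/\ell)^d\le\exp\big(\tfrac12\min(\gamma\ell,\delta)N\big).
\end{equation}
Let $\Pi_j(w)$ be the Taylor polynomial of degree $d$ of $\Phi_j(Ne^w)$ at $0$. For $\rho\ge2$ the error on $|w|\le1$ is at most $2e^N\rho^{-\eta N}$. We fix $\rho$ so that this is at most $e^{-(\sigma+4\delta)N}$. Then
$$\Pi(x):=\sum_j\Pi_j(\log(x/N))e^{s_jx}$$
differs from $\Phi$ by at most $Je^{-4\delta N}$ on $[N/2,N]$. Put
$$M_j=\max_{|w|\le1}|\Pi_j(w)|,\qquad W(x)=\max_jM_je^{s_jx}.$$
It suffices to show that $W(N)\le4e^{-3\delta N/2}$, and we may assume $W\neq0$.

The affine functions $\log M_j+s_jx$ with $M_j\ne0$ have fewer than $J^2$ crossing points. So $[(1-\beta)N,N]$ contains an open interval of length $3\ell N$ without crossings. On its middle third $I$, one index, say $j=1$, attains the maximum $W(x)$, and
$$M_je^{s_jx}\le e^{-\gamma\ell N}W(x)\qquad\text{for } j\ne1.$$
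Choose integers $a_0<\cdots<a_d$ in $I$ with gaps at least $\ell N/(2d)$. The points $w_k=\log(a_k/N)$ lie in $[-1,0]$ and satisfy $|w_k-w_l|\ge|k-l|\ell/(2d)$. By Lagrange interpolation,
$$M_1\ \le\ \max_k|\Pi_1(w_k)|\cdot\sum_{k=0}^d\frac{(4d/\ell)^d}{k!\,(d-k)!}\ \le\ (8e/\ell)^d\max_k|\Pi_1(w_k)|.$$
Using \eqref{eta}, we find that one of the $a_k$, call it $a$, satisfies
$$2e^{-3\delta a}\ \ge\ |\Pi(a)|\ \ge\ \big((8e/\ell)^{-d}-Je^{-\gamma\ell N}\big)W(a)\ \ge\ \tfrac12e^{-\delta N/2}W(a).$$
Therefore
$$W(N)\le e^{\sigma\beta N}W(a)\le4\exp\big((\sigma\beta+\delta/2-3\delta(1-\beta))N\big)\le4e^{-3\delta N/2}.\qedhere$$
\end{proof}

\noindent
Let $f$ be as in Theorem~\ref{class}. By Lemma~\ref{minimal}, nonzero elements of $\cK$ have modulus $e^{o(x)}$. After absorbing the terms with $s_j<0$ into the error and changing $\delta$, we can write
\begin{equation}\label{exp2}
f(x)=\sum_{j=1}^Jg_j(x)e^{s_jx}+O(e^{-4\delta x}),\qquad g_j=b_j/b,\quad b,b_j\in\cO\setminus\{0\},
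\end{equation}
with distinct $s_j\ge0$. If $J=0$, then $f$ vanishes at all large integers and hence eventually. So we assume $J\ge1$.

\begin{proposition}\label{recurrence}
There are $K$ and $P_0,\ldots,P_{K-1}\in\Q[X]$, not all zero, such that $\sum_{k<K}P_k(x)f(x+k)=0$ for all large $x$.
\end{proposition}

\begin{proof}
Fix $r>0$ with $|f(x)|\le e^{rx}$ for large $x$, and take $\rho$ from Lemma~\ref{extra}. Choose $\epsilon>0$, and then $K$, so that
$$\kappa:=3\epsilon+\epsilon\log(1+e^\rho/\epsilon)<\min(1/2,\delta/4),\qquad K\epsilon-1\ge(r+1)/\epsilon.$$
Let $N_0$ be a large integer. We look for integers $p_{k\nu}$ such that, with
$$P_k(X)=\sum_{\nu\le\epsilon N_0}p_{k\nu}\binom X\nu,\qquad\Psi(x)=\sum_{k<K}P_k(x)f(x+k),$$
we have $\Psi(a)=0$ for $N_0/2\le a<N_0$. These are at most $N_0$ linear equations in at least $K\epsilon N_0$ unknowns, with integer coefficients bounded by $2^{N_0}e^{r(N_0+K)}$. Siegel's lemma gives a nonzero solution with $|p_{k\nu}|\le e^{\epsilon N_0}$. By \eqref{binom} with $d=\epsilon N$,
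\begin{equation}\label{Pk}
|P_k(z)|\le e^{\kappa N}\qquad\text{for all } N\ge N_0\text{ and }|z|\le e^\rho N.
\end{equation}

We show by induction that $\Psi(N)=0$ for all $N\ge N_0$. Put
$$B(x)=\prod_{k<K}b(x+k),\qquad\Phi_j(x)=\sum_{k<K}P_k(x)\,e^{s_jk}B(x)g_j(x+k),$$
and $\Phi(x)=\sum_j\Phi_j(x)e^{s_jx}$. The germs $B$ and $B(x)g_j(x+k)$ lie in $\cO$. They do not depend on $N_0$, and so neither do the terms $o(N)$ below. By \eqref{Pk} we have $|\Phi_j(Ne^w)|\le e^{\kappa N+o(N)}\le e^N$ for $|w|\le\rho$. By \eqref{exp2} and \eqref{Pk},
$$|\Phi(x)-B(x)\Psi(x)|\le e^{\kappa N+o(N)-4\delta x}\le e^{-3\delta x}\qquad\text{for } N/2\le x\le N.$$
By the inductive hypothesis $\Psi(a)=0$ for $N/2\le a<N$, so Lemma~\ref{extra} gives $|\Phi(N)|\le e^{-\delta N}$. Lemma~\ref{minimal} then yields
$$|\Psi(N)|\le2e^{-\delta N}/|B(N)|<1.$$
Since $\Psi(N)$ is an integer, it is $0$. This completes the induction. Being definable, $\Psi$ vanishes for all large $x$.
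\end{proof}

\begin{lemma}\label{entire}
Let $g\in\cK$ and $s\in\R$ satisfy $\sum_{k<K}P_k(x)e^{sk}g(x+k)=0$, with $P_k\in\Q[X]$ not all zero. Then there is a nonzero $Q\in\Z[X]$ such that $Qg$ continues to an entire function with $\log^+|Q(z)g(z)|=o(|z|)$.
\end{lemma}

\begin{proof}
We may assume $g\ne0$ and, after shifting and shortening the recurrence, that $P_0P_{K-1}\ne0$. Write $g=b_1/b$ with $b,b_1\in\cO$. Then $g$ is meromorphic on a right half-plane, and the recurrence continues it meromorphically to $\C$. By the identity theorem this continuation equals $b_1/b$ on each sector where $b,b_1$ are defined. By Lemma~\ref{minimal}, it has $o(N)$ poles in $N\le|z|\le3N$.

Let $z$ be a pole. If $P_0(z)\ne0$, the recurrence shows that one of $z+1,\ldots,z+K-1$ is a pole. If $P_{K-1}(z-K+1)\ne0$, one of $z-1,\ldots,z-K+1$ is a pole. Starting from a pole of large modulus $N$ and moving horizontally away from the imaginary axis, we would find at least $N/K$ poles in $N\le|z|\le3N$. So there are only finitely many poles. Moving to the right from any of them, we must then reach a zero of $P_0$. Thus all poles are algebraic numbers, and $Qg$ is entire for some nonzero $Q\in\Z[X]$.

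Finally, $\log|(Qg)(Ne^w)|$ is subharmonic, and it is at most $o(N)-\log|b(Ne^w)|$ for $|w|\le5$. Averaging over unit discs centred on the segment from $-i\pi$ to $i\pi$, and using Lemma~\ref{minimal}, gives the growth bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Substituting \eqref{exp2} into the recurrence of Proposition~\ref{recurrence} gives
$$\sum_jG_j(x)e^{s_jx}=O(e^{-3\delta x}),\qquad G_j(x):=\sum_{k<K}P_k(x)e^{s_jk}g_j(x+k)\in\cK.$$
The $s_j$ are distinct and nonnegative, and a nonzero $G_j$ has modulus $e^{o(x)}$. Hence every $G_j$ is zero. By Lemma~\ref{entire}, there is a nonzero $Q\in\Z[X]$ such that all the $Qg_j$ are entire of minimal exponential type.

For large $a_0$, consider $\sum_{a\ge a_0}Q(a)f(a)z^a\in\Z[[z]]$. By \eqref{exp2} and Fact~\ref{classical}(i), it continues holomorphically to the disc $|z|<e^\delta$ with the points $e^{-s_j}$ removed. It is rational by Fact~\ref{classical}(ii), and so $\sum_{a\ge a_0}f(a)z^a$ is rational by Fact~\ref{classical}(iii).

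Let $\tau f(x)=f(x+1)$, and let $\chi$ be the monic polynomial of least degree with $\chi(\tau)f(a)=0$ for all large $a$. Then $\chi(0)\ne0$, and $\chi\in\Z[X]$ by Fatou's lemma on integer recurrences. Suppose an irreducible factor $\chi_1$ of $\chi$ over $\R$ has no positive root. At large integers, the definable function $(\chi/\chi_1)(\tau)f$ then has the values $c\alpha^a$ with $\alpha<0$, or $c|\alpha|^a\cos(a\varphi+\varphi_0)$ with $0<\varphi<\pi$; here $c\ne0$ by minimality. These values change sign infinitely often, contrary to o-minimality.

So the roots $\alpha_1,\ldots,\alpha_n$ of $\chi$ are totally positive algebraic integers, and $f(a)=\sum_jR_j(a)\alpha_j^a$ for large $a$, with unique polynomials $R_j$. Uniqueness and Galois conjugation show that $R_j\in\Q(\alpha_j)[X]$. By o-minimality the identity holds for all large real $x$.

Now assume the congruences, and fix a large $a$. Let $p$ be a large prime that splits completely in $\Q(\alpha_1,\ldots,\alpha_n)$. Then $\alpha_j^p\equiv\alpha_j \bmod p$, and so
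$$0\equiv f(a+p)-f(a)\equiv\sum_j(\alpha_j-1)R_j(a)\alpha_j^a \mod p.$$
There are infinitely many such primes, so the last sum is $0$. As this holds for all large $a$, we get $R_j=0$ whenever $\alpha_j\ne1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pow}]
Let $\cL_0$ be the group of monomials $m$ with $|\log m|\le x^\epsilon$ for every $\epsilon>0$. For $m\in\cL_0\setminus\{1\}$, Lemma~\ref{sector}(iii) applies to $\log m\in\cF_0$ with $\rho=0$. Thus $m\in\cO$, and if $m$ is small it tends to $0$ in sectors of any opening. It follows that $\R\{\cL_0\}\subset\cO$.

Put $\Gamma=\{me^{sx}:\ m\in\cL_0,\ s\in\R\}$. A small element of $\Gamma$ either lies in $\cL_0$ or decays exponentially. Given a germ \eqref{rep} in $\R\{\Gamma\}$, expand $U$ to a high enough finite order in the variables of the second kind. This gives \eqref{expansion} with $g_j\in\R\{\cL_0\}$. So every element of $\R\{\Gamma\}$ is wide.

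By Lemma~\ref{field}, the field $\R\{\Gamma\}$ is closed under restricted analytic functions, and under real powers of positive elements. Miller \cite{Miller} shows that each function definable in $\Rpow$ is piecewise a composition of such functions and ring operations. Since $x,\log x,e^x\in\Gamma$, we conclude that $F(x,\log x,e^x)\in\R\{\Gamma\}$.
\end{proof}

\subsection*{Relation to Wilkie's conjecture}
As recorded in \cite[\S3]{BMRW}, the conjecture asks for a polynomial in $x,\alpha_1^x,\ldots,\alpha_n^x$ with rational coefficients. Algebraic coefficients have to be allowed, as they are in Theorem~\ref{class}: for $\alpha=(3+\sqrt5)/2$, the function $(\alpha^x-\alpha^{-x})/\sqrt5$ interpolates the Fibonacci numbers of even index. With this reading, Theorem~\ref{class} proves the conjecture for wide functions.

The proof of Corollary~\ref{pow} shows that a germ of exponential growth can fail to be wide only through monomials outside $\Gamma$, such as $e^{-\sqrt x}$. Coefficients that are rational in $e^{-\sqrt x}$ still lie in $\cK$, but our argument does not reach a function like $5^x\exp(e^{-\sqrt x})$. Theorem~\ref{count} needs no such restriction.

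\begin{thebibliography}{99}

\bibitem{AE} L. Alaoglu and P. Erd\H os, \emph{On highly composite and similar numbers}, Trans. Amer. Math. Soc. \textbf{56} (1944).

\bibitem{BMRW} N. Bhardwaj, R. McCulloch, N. Ramachandran, and K. Woo, \emph{Integer-valued o-minimal functions}, arXiv:2404.10737.

\bibitem{Bieberbach} L. Bieberbach, \emph{Analytische Fortsetzung}, Springer, 1955.

\bibitem{BCN} G. Binyamini, O. Carmon, and D. Novikov, \emph{Logarithmic--exponential preparation in sharply o-minimal structures}, arXiv:2609.20668.

\bibitem{BNZ} G. Binyamini, D. Novikov, and B. Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. \textbf{199} (2024).

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem{Cantor} D. G. Cantor, \emph{On arithmetic properties of coefficients of rational functions}, Pacific J. Math. \textbf{15} (1965).

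\bibitem{CPW} R. Cluckers, J. Pila, and A. J. Wilkie, \emph{Uniform parameterization of subanalytic sets and Diophantine applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem{CP} D. Coman and E. A. Poletsky, \emph{Transcendence measures and algebraic growth of entire functions}, Invent. Math. \textbf{170} (2007).

\bibitem{DMM} L. van den Dries, A. Macintyre, and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994).

\bibitem{JQ} G. Jones and S. Qiu, \emph{Integer-valued definable functions in $\Ranexp$}, arXiv:2005.08852.

\bibitem{JT} G. O. Jones and M. E. M. Thomas, \emph{The density of algebraic points on certain Pfaffian surfaces}, Q. J. Math. \textbf{63} (2012).

\bibitem{JTW} G. O. Jones, M. E. M. Thomas, and A. J. Wilkie, \emph{Integer-valued definable functions}, Bull. Lond. Math. Soc. \textbf{44} (2012).

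\bibitem{KS} T. Kaiser and P. Speissegger, \emph{Analytic continuations of $\log$-$\exp$-analytic germs}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1708.04496.

\bibitem{Miller} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic \textbf{68} (1994).

\bibitem{PZ} A. Perelli and U. Zannier, \emph{On recurrent mod $p$ sequences}, J. Reine Angew. Math. \textbf{348} (1984).

\bibitem{Pila} J. Pila, \emph{Integer points on the dilation of a subanalytic surface}, Q. J. Math. \textbf{55} (2004).

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006).

\bibitem{Polya} G. P\'olya, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Ann. \textbf{77} (1916).

\bibitem{Surroca} A. Surroca, \emph{Valeurs alg\'ebriques de fonctions transcendantes}, Int. Math. Res. Not. (2006).

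\bibitem{Wilkie0} A. J. Wilkie, \emph{Diophantine properties of sets definable in o-minimal structures}, J. Symbolic Logic \textbf{69} (2004).

\bibitem{Wilkie} A. J. Wilkie, \emph{Complex continuations of $\Ranexp$-definable unary functions with a diophantine application}, J. Lond. Math. Soc. \textbf{93} (2016).

\end{thebibliography}

\end{document}
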